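\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,enumitem}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sk}{sk}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\D}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\newcommand{\J}{\mathbb{J}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
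\newcommand{\Ax}[1]{\textup{(C$_{#1}$)}}

\title{Geometric $(k,n)$-categories and the cancellation of covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrend and Getzler proved that for finite $k$, the $k$-groupoids and the $k$-categories in a descent category form categories of fibrant objects. We extend this to $(k,n)$-categories for all $0\le n\le k\le\infty$, remove their cancellation axiom for covers, and determine how much of that axiom is needed for the trivial fibrations to be the hypercovers.
\end{abstract}

\maketitle

The subject of this paper is the homotopy theory of higher categories internal to a category $\V$ of \textbf{spaces}. By a \textbf{site}, we mean a small category $\V$ with finite limits and a class of \textbf{covers}, which contains the isomorphisms and is closed under composition and pullback. Behrend and Getzler \cite{BG} call a site a \textbf{descent category} if it satisfies the cancellation axiom:
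\begin{enumerate}
\item[(D)] if $a$ and $ga$ are covers, then so is $g$.
\end{enumerate}
Their main theorem (\cite{BG}, Theorem~3.6) says that the $k$-groupoids in a descent category form a category of fibrant objects, with the Kan fibrations as fibrations and the hypercovers as trivial fibrations. They prove the same for $k$-categories, which are modeled on quasi-categories, so that their cells above dimension $1$ are invertible. In both theorems $k$ is finite. This matters little for groupoids, but it is built into their definition of a $k$-category.

Related work has concentrated on groupoids. Pridham \cite{Pridham} uses them to present higher stacks, and Low \cite{Low} treats Kan complexes in a regular category. Rogers and Zhu \cite{RZ} extend the theorem on groupoids to $k=\infty$, and to categories such as Banach manifolds which lack finite limits, under hypotheses on the stalks of covers. Zeng \cite{Zeng} gives further smooth and derived versions. Axiom (D) is also assumed by Wolfson \cite{Wolfson}, and its role for bibundles of $1$-groupoids is studied by Meyer and Zhu \cite{MZ}.

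We allow non-invertible cells in every dimension, and impose no axiom on the site. Our model is the theory of weak complicial sets of Street and Verity \cite{Verity}. A \textbf{stratified space} is a simplicial object $X$ of $\V$ with subobjects $tX_m\subset X_m$ of \textbf{thin} simplices, $m>0$, through which the degeneracy maps factor. If $T$ is a finite stratified set, the space $X(T)$ of maps from $T$ to $X$ is a finite limit in $\V$. A map $j:S\to T$ and a morphism $f:X\to Y$ determine a morphism
\[
\br{j}{f} : X(T) \longrightarrow X(S)\times_{Y(S)}Y(T) .
\]
The complicial horns $\La^m_i\into\D^m_i$, and the thinness and saturation extensions, are recalled in Section~\ref{S:kn}.

\begin{definition*}
Let $0\le n\le k\le\infty$. A \textbf{\boldmath$(k,n)$-category} is a stratified space $X$ such that
\begin{enumerate}[label=\arabic*)]
\item $X(\D^m_i)\to X(\La^m_i)$ is a cover for $m>0$ and $0\le i\le m$, and an isomorphism if $m>k$;
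\item $X(T)\to X(S)$ is an isomorphism for every thinness or saturation extension $S\into T$;
\item $tX_m=X_m$ for $m>n$.
\end{enumerate}
\end{definition*}

A $(k,0)$-category is the same thing as a $k$-groupoid. In the category of sets, the $(\infty,n)$-categories are the $n$-complicial sets of Riehl \cite{Riehl} and Ozornova and Rovelli \cite{OR}; see Loubaton \cite{Loubaton} for the comparison with other models.

Call a morphism $g$ of spaces a \textbf{weak cover} if there is a cover $a$ such that $ga$ is a cover. Thus (D) says that every weak cover is a cover.

\begin{definition*}
A morphism $f$ of stratified spaces is a \textbf{fibration} if $\br{h}{f}$ is a cover for every complicial horn $h$. It is a \textbf{hypercover} (respectively \textbf{weak hypercover}) if $\br{j}{f}$ is a cover (respectively weak cover) for every inclusion $j$ of finite stratified sets.
\end{definition*}

Our first result contains the main theorem of \cite{BG} as the case where $n=0$, $k<\infty$, and (D) holds.

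\begin{theorem*}
In any site, and for all $0\le n\le k\le\infty$, the $(k,n)$-categories form a category of fibrant objects. Its trivial fibrations are the fibrations which are weak hypercovers. In a descent category, they are the hypercovers.
\end{theorem*}

For finite $k$, we show that the weak equivalences are the stalkwise ones, familiar for groupoids from the work of Brown \cite{Brown}. This fails for $k=\infty$, even in a descent category.

Much of the force of the theorem of Behrend and Getzler lies in the identification of the trivial fibrations with the hypercovers, and one may ask for which sites this identification is possible. The answer depends on $k$. Let $\pi_1,\pi_2:B\times_CB\to B$ be the kernel pair of a morphism $g:B\to C$. A \textbf{kernel cover} of $g$ is a cover $r:R\to B\times_CB$ such that $\pi_1r$ is a cover and the diagonal of $B$ factors through $r$. Consider the following axioms.
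\begin{enumerate}
\item[\Ax{1}] A weak cover for which $\pi_1$ is a cover is itself a cover.
\item[\Ax{2}] A weak cover which has a kernel cover is a cover.
\item[\Ax{\infty}] Let $X\to Y\to C$ be morphisms of $\infty$-groupoids, where $C$ is constant. If $X\to Y$ and $X\to C$ are hypercovers, then $Y_0\to C$ is a cover.
\end{enumerate}
A site is \textbf{subcanonical} if its covers are effective epimorphisms.

\begin{theorem*}
Let $\V$ be a site, assumed subcanonical if $k\le1$. The fibrations and hypercovers of $(k,n)$-categories are the fibrations and trivial fibrations of a category of fibrant objects if and only if $\V$ satisfies the axiom in the following table.
\[
\begin{array}{c|c|c|c}
k=0 & k=1 & 2\le k<\infty & k=\infty \\ \hline
\text{none} & \text{\Ax{1}} & \text{\Ax{2}} & \text{\Ax{\infty}}
\end{array}
\]
\end{theorem*}

In particular, if the theorem of Behrend and Getzler holds for $2$-groupoids in a site, it holds for $(k,n)$-categories for all finite $k$. Axiom \Ax{\infty} involves infinitely many spaces at once, and this cannot be avoided.

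\begin{theorem*}
We have (D) $\Rightarrow$ \Ax{\infty} $\Rightarrow$ \Ax{2} $\Rightarrow$ \Ax{1}, and none of these implications can be reversed. Axiom \Ax{\infty} is not equivalent to any set of first-order axioms on a site.
\end{theorem*}

For example, take as covers the smooth surjections of schemes with trivial relative canonical bundle. Then (D) fails, and the hypercovers are the trivial fibrations for every finite $k$, but not for $k=\infty$.

In Section~\ref{S:k}, we prove the corresponding results for the unstratified $k$-categories of \cite{BG}, and extend their definition, together with the structure of a category of fibrant objects, to $k=\infty$. In Section~\ref{S:Lie}, we relax the assumption of finite limits, and obtain a homotopy theory of $(k,n)$-categories in Banach manifolds.

\section{Categories of fibrant objects}

\begin{definition}[Brown \cite{Brown}]
A \textbf{category of fibrant objects} is a category with a terminal object $*$ and two subcategories containing the isomorphisms, the weak equivalences and the fibrations, with the following properties. A morphism lying in both is called a \textbf{trivial fibration}.
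\begin{enumerate}[label=\alph*)]
\item If two of $f$, $g$ and $gf$ are weak equivalences, so is the third.
\item Each morphism $X\to*$ is a fibration.
\item Pullbacks of fibrations exist, and fibrations and trivial fibrations are stable under pullback.
\item Each morphism is a weak equivalence followed by a fibration.
\end{enumerate}
\end{definition}

The next proposition isolates the formal part of the argument of \cite{BG}, Section~3. We define weak equivalences as is done there, but a single path functor suffices for the proof.

\begin{proposition}\label{criterion}
Let $\CC$ be a category with a terminal object, and let $\CH\subset\CF$ be subcategories containing the isomorphisms. Assume the following.
\begin{enumerate}[label=(P\arabic*)]
\item Each morphism $X\to*$ lies in $\CF$, pullbacks of morphisms in $\CF$ exist, and $\CF$ and $\CH$ are stable under pullback.
\item There is a functorial factorization $X\to PX\xrightarrow{(e_0,e_1)}X\times X$ of the diagonal, with $(e_0,e_1)\in\CF$. For each $f:X\to Y$ in $\CF$ and $\eps\in\{0,1\}$, the morphism $(e_\eps,Pf):PX\to X\times_YPY$ lies in $\CH$.
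\item If $f,g\in\CF$ and two of $f$, $g$ and $gf$ lie in $\CH$, so does the third.
\end{enumerate}
Then $\CC$ is a category of fibrant objects with fibrations $\CF$ and trivial fibrations $\CH$.
\end{proposition}

\begin{proof}
Taking $Y=*$ in (P2), and noting that $P*\to*$ lies in $\CF$, we may replace $PX$ by its fibre over the point $*\to P*$. Thus we may assume that $P*=*$, and then $e_0$ and $e_1$ lie in $\CH$.

Given $f:X\to Y$, let $P(f)=X\times_YPY$ be the pullback of $e_0$. The projection $p(f):P(f)\to X$ lies in $\CH$, and has a section $s(f)$ given by constant paths. Let $q(f):P(f)\to Y$ be induced by $e_1$, so that $f=q(f)s(f)$. The morphism $(p(f),q(f)):P(f)\to X\times Y$ is a pullback of $(e_0,e_1)$, and hence $q(f)\in\CF$. Call $f$ a weak equivalence if $q(f)\in\CH$.

Let $u:X\to W$ be any morphism, and let $h:W\to W'$ lie in $\CF$. The induced morphism $P(u)\to P(hu)$ is a pullback of $PW\to W\times_{W'}PW'$, so it lies in $\CH$. Its composite with $q(hu)$ is $hq(u)$. By (P3),
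\begin{equation}\label{key}
\text{$hu$ is a weak equivalence} \iff hq(u)\in\CH .
\end{equation}
When $u$ is an identity, $q(u)=e_1$, and we see that a morphism in $\CF$ is a weak equivalence if and only if it lies in $\CH$.

Given $f:X\to Y$ and $g:Y\to Z$, let $u=s(g)f:X\to P(g)$. Applying \eqref{key} with $h=p(g)$, and using (P3), we find that $f$ is a weak equivalence if and only if $q(u)\in\CH$. Applying it with $h=q(g)$, we find that $gf$ is a weak equivalence if and only if $q(g)q(u)\in\CH$. By definition, $g$ is a weak equivalence if and only if $q(g)\in\CH$. Thus the two-out-of-three property follows from (P3). Finally, $s(f)$ is a weak equivalence, since $p(f)$ is, and $f=q(f)s(f)$ is the required factorization.
\end{proof}

\section{Sites}

Fix a site $\V$. A morphism $g:B\to C$ is \textbf{locally split} if some cover of $C$ factors through $g$. These morphisms are closed under composition and pullback, and include the weak covers.

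\begin{lemma}\label{weak}
With the weak covers as covers, $\V$ is a descent category. It has the same locally split morphisms as the original site.
\end{lemma}

\begin{proof}
Stability under pullback and the last statement are immediate. Let $f:B\to C$ be a weak cover, and choose a cover $A\to B$ such that $A\to C$ is a cover. Let $g:C\to D$ be a morphism.

Suppose that $g$ is a weak cover, with $A'\to C$ and $A'\to D$ covers. Then $A\times_CA'$ is a cover of both $B$ and $D$, so $gf$ is a weak cover. Suppose instead that $gf$ is a weak cover, with $A'\to B$ and $A'\to D$ covers. Then $A\times_BA'$ is a cover of both $C$ and $D$, so $g$ is a weak cover.
\end{proof}

\begin{lemma}\label{kernel}\mbox{}
\begin{enumerate}[label=\roman*)]
\item A locally split morphism which has a kernel cover is a weak cover.
\item A locally split monomorphism is a cover if \Ax{2} holds, and an isomorphism if $\V$ is subcanonical.
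\item Assume \Ax{2}. If $a:A\to B$ is a cover with a section, and $ga$ is a cover, then $g$ is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, denote the morphism in question by $g:B\to C$. In i) and ii), choose $u:U\to B$ such that $gu$ is a cover.

i) The morphism $\pi_1$ is a weak cover, and so is its pullback $U\times_CB\to U$. Hence $U\times_CB\to C$ is a weak cover. Since $U\times_CB\to B$ is a cover, Lemma~\ref{weak} applies.

ii) The diagonal of a monomorphism is a kernel cover, which gives the first statement. If $gu$ is an effective epimorphism and $g$ is a monomorphism, then $u$ descends to a section of $g$.

iii) The morphism $A\times_CA\to B\times_CB$ is a composite of two pullbacks of $a$, hence a cover. Its composite with $\pi_1$ is a pullback of $ga$ followed by $a$, and the section of $a$ lifts the diagonal. Thus it is a kernel cover of the weak cover $g$.
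\end{proof}

A \textbf{point} of $\V$ is a functor to sets which preserves finite limits and takes covers to surjections. The topos of sheaves on $\V$ is coherent, so it has enough points by Deligne's theorem (\cite{MM}, Section~IX.11). A morphism of $\V$ induces an epimorphism of sheaves exactly when it is locally split, and we obtain the following statement.

\begin{lemma}\label{Deligne}
A morphism $g$ is locally split if and only if $\xi(g)$ is surjective for every point $\xi$.
\end{lemma}

\section{$(k,n)$-categories}\label{S:kn}

A stratified set is \textbf{finite} if it has finitely many nondegenerate simplices. Maps of stratified sets preserve thin simplices, and an \textbf{inclusion} is an injective map. A simplex of a product is thin when both of its components are, and a simplex of a colimit is thin when it is the image of a thin simplex. Products preserve colimits in each variable. The space $X(T)$ represents the functor $U\mapsto\Hom(T,\V(U,X))$, so $T\mapsto X(T)$ takes finite colimits to limits. We often describe spaces and morphisms by their generalized elements.

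A simplicial set $L$ is regarded as a stratified set in which only the degenerate simplices are thin. In $L_\sharp$, all simplices of positive dimension are thin. Let $\D^m_t$ be $\D^m$ with its top simplex made thin. Every inclusion of finite stratified sets is a finite composite of pushouts of the inclusions
\[
b_m:\p\D^m\into\D^m \quad (m\ge0) , \qquad t_m:\D^m\into\D^m_t \quad (m>0) .
\]

\begin{definition}[\cite{Verity}, \cite{Riehl}, \cite{OR}]
Let $m>0$ and $0\le i\le m$. Let $\D^m_i$ be $\D^m$ with every face containing $\{i-1,i,i+1\}\cap[m]$ made thin.
\begin{enumerate}[label=\alph*)]
\item The \textbf{complicial horn} $\La^m_i\into\D^m_i$ is the inclusion of the $i$th horn, with the induced stratification.
\item For $m>1$, let $(\D^m_i)'$ be $\D^m_i$ with the faces $\p_\ell$, $\ell\ne i$, made thin, and let $(\D^m_i)''$ be obtained by making $\p_i$ thin as well. The inclusion $(\D^m_i)'\into(\D^m_i)''$ is a \textbf{thinness extension}.
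\item Let $\D^3_{\mathrm{eq}}$ be $\D^3$ with the edges $02$ and $13$, and all simplices of dimension at least $2$, made thin. The \textbf{saturation extensions} are the inclusions $\D^\ell\star\D^3_{\mathrm{eq}}\into\D^\ell\star\D^3_\sharp$, $\ell\ge-1$, where a simplex of a join is thin if either of its parts is.
\end{enumerate}
\end{definition}

All that we use about the saturation extensions is that they are bijective on simplices. If every simplex of $X$ of positive dimension is thin, then $X(T)$ depends only on the simplicial set underlying $T$. Thus $k$-groupoids, with their usual fibrations and hypercovers, form a full subcategory of the $(k,n)$-categories for every $n$.

\begin{theorem}\label{main}
The $(k,n)$-categories in a site form a category of fibrant objects, whose trivial fibrations are the fibrations which are weak hypercovers.
\end{theorem}

We verify the hypotheses of Proposition~\ref{criterion} one at a time.

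\begin{definition}
An \textbf{\boldmath$m$-expansion} is a finite composite of pushouts of thinness extensions and of complicial horns of dimension at least $m$. An \textbf{expansion} is a $1$-expansion.
\end{definition}

Given inclusions $h:A\into B$ and $j:S\into T$, write $h\bx j$ for the inclusion
\[
A\times T\cup B\times S\into B\times T .
\]
The proof of the following lemma occupies the next section.

\begin{lemma}\label{product}
If $h$ is an $m$-expansion and $j$ is an inclusion of finite stratified sets, then $h\bx j$ is an $m$-expansion.
\end{lemma}

\begin{lemma}\label{formal}\mbox{}
\begin{enumerate}[label=\roman*)]
\item A morphism $f$ is a hypercover if and only if all $\br{b_m}{f}$ and $\br{t_m}{f}$ are covers.
\item If $f$ is a fibration of $(k,n)$-categories and $h$ is an $m$-expansion, then $\br{h}{f}$ is a cover, and an isomorphism if $m>k$.
\item Fibrations, hypercovers and weak hypercovers are closed under composition and pullback. The $(k,n)$-categories are closed under pullback along fibrations.
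\end{enumerate}
\end{lemma}

\begin{proof}
Pasting of pullback squares gives three rules:
\begin{itemize}
\item $\br{j'j}{f}$ is $\br{j'}{f}$ followed by a pullback of $\br{j}{f}$;
\item $\br{j}{gf}$ is $\br{j}{f}$ followed by a pullback of $\br{j}{g}$;
\item replacing $j$ by a pushout, or $f$ by a pullback, replaces $\br{j}{f}$ by a pullback.
\end{itemize}
Moreover, $\br{j}{f}$ is invertible if the source and target of $f$ both take $j$ to an isomorphism. This proves everything except the last statement. If $X\to Y$ is a fibration, then $X\times_YZ\to Z\to*$ is a fibration. The remaining conditions on a $(k,n)$-category ask that certain morphisms be invertible, and are inherited by limits.
\end{proof}

Let $I=\D^1_t$. The two vertex inclusions $v_\eps:\{\eps\}\into I$ are the complicial horns of dimension $1$. Define the \textbf{path space} $PX$ of a stratified space by
\[
(PX)_m=X(I\times\D^m) , \qquad t(PX)_m=X(I\times\D^m_t) ,
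\]
so that $PX(T)=X(I\times T)$.

\begin{lemma}\label{path}
If $X$ is a $(k,n)$-category, so is $PX$, and $PX\to X\times X$ is a fibration. If $f:X\to Y$ is a fibration of $(k,n)$-categories, both morphisms $PX\to X\times_YPY$ are hypercovers.
\end{lemma}

\begin{proof}
If $h$ is a complicial horn of dimension $m$, then $I\times h$ is an $m$-expansion, by Lemma~\ref{product}. Hence $PX$ satisfies condition 1) of the definition.

Conditions 2) and 3) say that $X(T)\to X(S)$ is invertible for certain inclusions $j:S\into T$ which are bijective on simplices. The expansion $v_0\bx j$ is then also bijective on simplices, so it is built from thinness extensions alone. Therefore
\[
PX(T)\cong PX(S)\times_{X(S)}X(T)\cong PX(S) .
\]

The remaining statements follow from Lemmas~\ref{product} and~\ref{formal} and the identifications
\begin{align*}
\br{h}{PX\to X\times X} &= \br{(\p I\into I)\bx h}{X\to*} , \\
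\br{j}{PX\to X\times_YPY} &= \br{v_\eps\bx j}{f} . \qedhere
\end{align*}
\end{proof}

The next lemma adapts Lemmas~3.18 and~3.26 of \cite{BG}. In part ii), a relative cylinder replaces the simplex used there. It will be important later that the cover we construct has a section.

\begin{lemma}\label{cancel}
Let $f:X\to Y$ and $g:Y\to Z$ be fibrations of $(k,n)$-categories such that $gf$ is a hypercover.
\begin{enumerate}[label=\roman*)]
\item If $f$ is a hypercover, then $g$ is a weak hypercover.
\item If $g$ is a hypercover, then for each inclusion $j:S\into T$ there is a cover $a$, admitting a section, such that $\br{j}{f}\circ a$ is a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $j:S\into T$ be an inclusion. The morphism $X(T)\to Y(T)$ is a cover. Its composite with $\br{j}{g}$ equals $\br{j}{gf}$ followed by a pullback of the cover $X(S)\to Y(S)$.

ii) Let $K=(I\times T)\sqcup_{I\times S}S$, with projection $K\to T$. The two ends $i_0,i_1:T\to K$ are pushouts of $v_0\bx j$ and $v_1\bx j$, and hence are expansions. Together they define an inclusion $i:T\sqcup_ST\into K$. Put
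\[
A=X(K)\times_{Z(K)}Z(T) , \qquad N=Y(K)\times_{Z(K)}Z(T) , \qquad M=Y(S)\times_{Z(S)}Z(T) .
\]
Thus $A$ and $N$ are the spaces of homotopies relative to $S$ which become constant in $Z$. Restriction along $i_1$ defines a morphism $a:A\to X(T)$. It is a pullback of the cover $\br{i_1}{gf}$, and constant homotopies give it a section. Now consider the morphisms
\[
A \longrightarrow X(T)\times_{Y(T)}N \longrightarrow X(T)\times_MY(T) \longrightarrow X(S)\times_{Y(S)}Y(T) ,
\]
given on an element $\gamma$ of $A$ by
\[
\gamma\longmapsto(\gamma i_0,f\gamma)\longmapsto(\gamma i_0,f\gamma i_1)\longmapsto(\gamma|_S,f\gamma i_1) .
\]
They are pullbacks of $\br{i_0}{f}$, $\br{i}{g}$ and $\br{j}{gf}$ respectively, so they are covers. Their composite is $\br{j}{f}\circ a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\CF$ be the class of fibrations, and $\CH$ the class of fibrations which are weak hypercovers. Every hypercover lies in $\CH$, so Lemmas~\ref{formal} and~\ref{path} give (P1) and (P2). A fibration of $(k,n)$-categories remains one when the covers are enlarged to the weak covers. Lemma~\ref{cancel}, applied in the descent category of Lemma~\ref{weak}, gives (P3).
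\end{proof}

\section{Products of expansions}\label{S:product}

In this section we prove Lemma~\ref{product}. The compatibility of complicial anodyne extensions with products is due to Verity \cite{Verity}. For Kan expansions it is due to Moore, and the bound on the dimension is \cite{BG}, Lemma~4.1. We give a direct proof, because we need this bound and may not pass to retracts.

The operation $\bx$ is compatible with pushouts and composition in each variable. We may therefore assume that $h$ is a thinness extension or a complicial horn, and in the second case that $j$ is $b_p$ or $t_p$.

\begin{lemma}
If $h$ is the thinness extension $(\D^m_i)'\into(\D^m_i)''$, and $j:S\into T$ is an inclusion, then $h\bx j$ is a composite of pushouts of $h$.
\end{lemma}

\begin{proof}
The simplices which must be made thin have the form $(\p_i,\tau)$, where $\tau$ is a thin $(m-1)$-simplex of $T$. Let $\ell=\min(i,m-1)$. Every face of $s_\ell\tau$ containing $\{i-1,i,i+1\}\cap[m]$ is degenerate, and every face of codimension one is degenerate or equals $\tau$. Hence $(1,s_\ell\tau)$ is a map $(\D^m_i)'\to(\D^m_i)'\times T$. Its $i$th face is $(\p_i,\tau)$.
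\end{proof}

\begin{lemma}\label{horn}
If $h$ is the complicial horn $\La^m_i\into\D^m_i$, then $h\bx b_p$ and $h\bx t_p$ are $m$-expansions. If $0<i<m$, only inner horns are needed.
\end{lemma}

\begin{proof}
Reversing the order of vertices if necessary, assume that $i<m$. The nondegenerate simplices of $\D^m\times\D^p$ are the chains in the poset $[m]\times[p]$. Call a chain \emph{new} if it does not lie in $\La^m_i\times\D^p\cup\D^m\times\p\D^p$. This means that its first projection contains $[m]\setminus\{i\}$ and its second projection is onto.

If $\sigma$ is new, let $(i+1,c)$ be its first vertex with first coordinate $i+1$, and call $c$ the \emph{height} of $\sigma$. Call $\sigma$ \emph{upper} if it contains $(i,c)$, and \emph{lower} otherwise. Deleting the vertex $(i,c)$ is a height-preserving bijection from upper chains to lower chains; call corresponding chains \emph{partners}.

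Let $\sigma=(\alpha,\beta)$ be an upper chain of dimension $r$, with $(i,c)$ in position $q$, so that its partner is $\p_q\sigma$. Since $\alpha$ is onto, $r\ge m$. We have $q<r$, and $q>0$ if $i>0$. We make three observations.
\begin{enumerate}[label=\alph*)]
\item \emph{The chain $\sigma$ defines a map $\D^r_q\to\D^m_i\times\D^p$.} Indeed, consider a face containing the positions $\{q-1,q,q+1\}\cap[r]$. Its second component repeats $c$. Its first component contains $i$ and $i+1$ and, if $i>0$, either contains $i-1$ or repeats $i$. Thus both components are thin.
\item \emph{If $\ell\ne q,q+1$ and $\p_\ell\sigma$ is new, then it is upper. If $\p_{q+1}\sigma$ is new, then its height exceeds $c$.} This is immediate from the definitions.
\item \emph{If $\p_q\alpha$ is thin, so is every $\p_\ell\alpha$.} Indeed, if $r=m$, then $\p_q\alpha$ is the $i$th face of $\D^m_i$, which is not thin. If $r>m$, we use that every simplex of $\D^m_i$ of dimension at least $m$ is thin.
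\end{enumerate}
Note also that $\p_{q+1}\beta=\p_q\beta$, and that $\p_{q-1}\beta$ is degenerate when $q>0$.

To treat $h\bx b_p$, adjoin the upper chains together with their partners, in order of increasing dimension and, within each dimension, of decreasing height. Give each stage the stratification induced from the product. By b), when we come to $\sigma$, all of its faces except $\p_q\sigma$ are present. By a), we may adjoin $\sigma$ by a pushout of $\La^r_q\into\D^r_q$. If $\p_q\sigma$ is thin in the product, then so are the faces $\p_{q\pm1}\sigma$, by c) and the remark following it, and a thinness extension makes $\p_q\sigma$ thin.

The inclusion $h\bx t_p$ is bijective on simplices. The simplices which must be made thin are the new chains $(\alpha',1_{[p]})$ with $\alpha'$ thin. These chains are lower, and we treat them in order of decreasing height. Let $\sigma$ be the partner of one of them. By c), the face $\p_{q-1}\sigma$, if it exists, is already thin in $\D^m_i\times\D^p$, and $\p_{q+1}\sigma=(\alpha'',1_{[p]})$ with $\alpha''$ thin. The latter face is either a thin simplex of $\La^m_i\times\D^p_t$, or is new of greater height and was made thin earlier. By a), a thinness extension now makes $\p_q\sigma$ thin.
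\end{proof}

\section{A characterization of trivial fibrations}

This section is devoted to the second theorem of the introduction.

\begin{theorem}\label{sharp}
Let $0\le n\le k\le\infty$, and consider the following assertion about a site $\V$: the $(k,n)$-categories in $\V$ form a category of fibrant objects, with the fibrations as fibrations and the hypercovers as trivial fibrations.
\begin{enumerate}[label=\roman*)]
\item If $2\le k<\infty$, it is equivalent to \Ax{2}.
\item If $k=\infty$, it is equivalent to \Ax{\infty}.
\item If $\V$ is subcanonical, it holds for $k=0$, and is equivalent to \Ax{1} for $k=1$.
\end{enumerate}
\end{theorem}

For a fibration $f:X\to Y$, write
\[
\mu_m=\br{b_m}{f}:X_m\to M_m , \qquad \tau_m=\br{t_m}{f}:tX_m\to X_m\times_{Y_m}tY_m .
\]
Note that $\tau_m$ is a monomorphism. The idea for finite $k$ is that thin $(m+1)$-simplices provide a kernel cover of $\mu_m$, so that we may argue by downward induction.

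\begin{lemma}\label{homotopies}
Let $f$ be a fibration of $(k,n)$-categories. For each $m\ge0$, there is a morphism
\[
r_m:R_m\to X_m\times_{M_m}X_m ,
\]
through which the diagonal factors, such that $r_m$ is a pullback of $\br{t_{m+1}b_{m+1}}{f}$ and $\pi_1r_m$ is a pullback of $\br{\La^{m+1}_m\into\D^{m+1}_m}{f}$.
\end{lemma}

\begin{proof}
Let $R_m$ be the space of pairs $(x,z)\in X_m\times tX_{m+1}$ such that
\[
fz=s_mfx , \qquad \p_\ell z=\p_\ell s_mx \quad (\ell\ne m) .
\]
The simplices $\p_mz$ and $x$ have the same boundary and the same image in $Y$, so we may put $r_m(x,z)=(x,\p_mz)$. The diagonal lifts by $x\mapsto(x,s_mx)$.

Each nondegenerate thin simplex of $\D^{m+1}_m$ contains $m$ and $m+1$. Hence $s_mx$ is an element of $X(\D^{m+1}_m)$. The fibre of $\pi_1r_m$ over $x$ is the space of fillers, over $s_mfx$, of the restriction of $s_mx$ to $\La^{m+1}_m$.

Given $(x,x')\in X_m\times_{M_m}X_m$, replace the $m$th face in the boundary of $s_mx$ by $x'$. The fibre of $r_m$ over $(x,x')$ is the space of thin fillers of this boundary over the thin simplex $s_mfx$.
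\end{proof}

\begin{proposition}\label{local}
Let $k<\infty$, and let $f$ be a fibration of $(k,n)$-categories for which all $\mu_m$ and $\tau_m$ are locally split. Then $f$ is a hypercover in each of the following cases:
\begin{enumerate}[label=\alph*)]
\item \Ax{2} holds;
\item $\V$ is subcanonical, and either $k=0$, or $k=1$ and \Ax{1} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{homotopies}, $r_m$ is locally split and $\pi_1r_m$ is a cover. If $m\ge k$, then $\pi_1r_m$ is an isomorphism, so $r_m$ is a monomorphism.

a) By Lemma~\ref{kernel}~ii), all $\tau_m$ are covers, and $r_m$ is a cover for $m\ge k$. Whenever $r_m$ is a cover, it is a kernel cover of $\mu_m$, and so $\mu_m$ is a cover, by Lemma~\ref{kernel}~i) and \Ax{2}. Whenever $\mu_{m+1}$ is a cover, so is $r_m$. The result follows by downward induction from $m=k$.

b) By Lemma~\ref{kernel}~ii), all $\tau_m$ are isomorphisms, as is $r_m$ for $m\ge k$. For such $m$, the projection $\pi_1$ is then an isomorphism. Thus $\mu_m$ is a monomorphism, and hence an isomorphism. This settles the case $k=0$. If $k=1$, it shows that $r_0$ is an isomorphism, and $\mu_0$ is a cover by Lemma~\ref{kernel}~i) and \Ax{1}.
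\end{proof}

The converse rests on the following construction.

\begin{lemma}\label{necessary}
Let $g:B\to C$ be a weak cover with a kernel cover $r$. There are fibrations of $2$-groupoids $X\to Y\to C$ such that $X\to Y$ and $X\to C$ are hypercovers and $Y_0\to C$ is $g$. If $r$ is an isomorphism, $X$ and $Y$ are $1$-groupoids.
\end{lemma}

\begin{proof}
Let $R'\to B\times_CB$ be the space whose fibre over $(y_0,y_1)$ consists of a lift of $(y_0,y_1)$ to $R$ and a lift of $(y_1,y_0)$ to $R$. Both projections $R'\to R$ are pullbacks of $r$, and the diagonal lifts to $R'$. Replacing $R$ by $R'$, we may assume that both $\pi_1r$ and $\pi_2r$ are covers.

Choose a lift of the diagonal, making $R\rightrightarrows B$ a reflexive graph over $C$, and let $Y$ be its $1$-coskeleton over $C$. An $m$-simplex of $Y$ consists of elements $y_0,\dots,y_m$ of $B$ with the same image in $C$, and lifts of the pairs $(y_i,y_j)$, $i<j$, to $R$. The morphism $Y_m\to Y(\La^m_i)$ is $\pi_1r$ or $\pi_2r$ for $m=1$, a pullback of $r$ for $m=2$, and an isomorphism for $m>2$. Thus $Y$ is a $2$-groupoid. Any morphism from an $\infty$-groupoid to a constant one is a fibration, since horns are connected.

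Choose a cover $a:A\to B$ such that $ga$ is a cover. Let an $m$-simplex of $X$ be an $m$-simplex of $Y$ with lifts of its vertices to $A$. For $X\to Y$, we have $\mu_0=a$, and $\mu_m$ is an isomorphism for $m>0$. For $X\to C$, we have $\mu_0=ga$, while $\mu_1$ is a pullback of $r$, and $\mu_m$ is an isomorphism for $m>1$. Hence both morphisms are hypercovers, and $X$ is a $2$-groupoid. If $r$ is an isomorphism, $X$ and $Y$ are the \v{C}ech nerves of $ga$ and $g$.
\end{proof}

In particular, \Ax{\infty} implies \Ax{2}. To treat the case $k=\infty$, we pass from categories to groupoids by means of mapping spaces.

\begin{lemma}\label{infinite}
Assume \Ax{\infty}. If $f:X\to Y$ and $g:Y\to Z$ are fibrations of $(\infty,n)$-categories, and $f$ and $gf$ are hypercovers, then $g$ is a hypercover.
\end{lemma}

\begin{proof}
For a finite stratified set $T$, let $X^{[T]}$ be the simplicial space $m\mapsto X(\D^m_\sharp\times T)$, with all simplices thin. Then $X^{[T]}(L)=X(L_\sharp\times T)$ for every finite simplicial set $L$. Given an inclusion $j:S\into T$, consider the morphisms
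\[
X^{[T]}\longrightarrow Y^{[T]}\longrightarrow W=Y^{[S]}\times_{Z^{[S]}}Z^{[T]} .
\]
The inclusion $(\La^m_i)_\sharp\into\D^m_\sharp$ is an expansion: it is a pushout of a complicial horn followed, if $m>1$, by a pushout of a thinness extension. By Lemma~\ref{product}, $Y^{[T]}\to W$ is a fibration. The morphisms
\[
X^{[T]}\to Y^{[T]} , \qquad X^{[S]}\to Y^{[S]} , \qquad X^{[T]}\to X^{[S]}\times_{Z^{[S]}}Z^{[T]}
\]
are hypercovers, since $f$ and $gf$ are, and it follows that $X^{[T]}\to W$ is a hypercover.

Let $C=W_0=Y(S)\times_{Z(S)}Z(T)$, and pull back along the inclusion of the constant simplicial space $C$ in $W$. We obtain $\infty$-groupoids $X'\to Y'\to C$ to which \Ax{\infty} applies. The morphism $Y'_0\to C$ is $\br{j}{g}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that the assertion holds. Then hypercovers have the two-out-of-three property among fibrations of $k$-groupoids. This gives \Ax{\infty} when $k=\infty$. By Lemma~\ref{necessary}, it gives \Ax{2} when $k\ge2$, and \Ax{1} when $k=1$.

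Conversely, suppose that the relevant axiom holds. If $k<\infty$, Proposition~\ref{local} shows that the trivial fibrations of Theorem~\ref{main} are the hypercovers. If $k=\infty$, apply Proposition~\ref{criterion} with $\CH$ the class of hypercovers. The two nontrivial cases of (P3) are given by Lemma~\ref{infinite}, and by Lemmas~\ref{cancel}~ii) and~\ref{kernel}~iii).
\end{proof}

Proposition~\ref{local} also identifies the weak equivalences of Theorem~\ref{main}.

\begin{theorem}\label{points}
Let $\V$ be any site, and let $k<\infty$. A morphism $f$ of $(k,n)$-categories is a weak equivalence if and only if, for every point $\xi$, the map $\xi(f)$ is a weak equivalence of $(k,n)$-categories in sets.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{local} in the descent category of weak covers. It shows that the fibration $q(f)$ is a weak hypercover if and only if its morphisms $\mu_m$ and $\tau_m$ are locally split. By Lemma~\ref{Deligne}, this means that $\xi(q(f))=q(\xi(f))$ is a hypercover for every $\xi$.
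\end{proof}

\section{$k$-categories}\label{S:k}

In this section, simplicial sets and spaces carry no stratification, and hypercovers and weak hypercovers are defined using inclusions of finite simplicial sets.

Let $1\le k<\infty$. Call a simplicial space $X$ \textbf{\boldmath$k$-truncated} if $X_m\to X(\La^m_i)$ is an isomorphism for $m>k$ and $0<i<m$. Such an $X$ is $(k+1)$-coskeletal (\cite{BG}, Lemma~6.2). Indeed, given a boundary of dimension $m>k+1$, fill one of its inner horns; the remaining face of the filler is the prescribed one, since the two share an inner horn. Thus $X(T)=X(\sk_{k+1}T)$ exists whenever $T$ is finite in each degree.

Let $\J$ be the nerve of the contractible groupoid with objects $0$ and $1$. In \cite{BG}, a morphism $f$ is a \textbf{quasi-fibration} if $\br{h}{f}$ is a cover whenever $h$ is an inner horn or a vertex inclusion $\{\eps\}\into\J$. A \textbf{\boldmath$k$-category} is a $k$-truncated simplicial space $X$ such that $X\to*$ is a quasi-fibration.

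Without truncation, $X(\J)$ need not exist, and we use a finite part of $\J$ instead. Let $\J_\ell\subset\J$ be generated by the $\ell$-simplex $(0,1,0,1,\dots)$. It contains $\sk_{\ell-1}\J$, and $\J_\ell\into\J_{\ell+1}$ is a pushout of $\La^{\ell+1}_0\into\D^{\ell+1}$.

\begin{definition}
Let $I$ be $\J_3$ or $\J$, with vertex inclusions $v_0$ and $v_1$. When $I=\J$, we only consider $k$-truncated simplicial spaces. A morphism $f$ is an \textbf{\boldmath$I$-fibration} if $\br{h}{f}$ is a cover whenever $h$ is an inner horn or one of the inclusions $v_\eps\bx b_m$, $m\ge0$. A simplicial space $X$ is \textbf{\boldmath$I$-fibrant} if $X\to*$ is an $I$-fibration.

An \textbf{\boldmath$\infty$-category} is a $\J_3$-fibrant simplicial space, and a \textbf{quasi-fibration} of $\infty$-categories is a $\J_3$-fibration.
\end{definition}

For $I=\J$ and $m>0$, the inclusion $v_\eps\bx b_m$ is the union of a sequence of pushouts of inner horns (\cite{BG}, Lemma~6.7). The $(k+1)$-skeleton is complete after finitely many of them. Hence the $k$-categories are the $\J$-fibrant $k$-truncated simplicial spaces, and their quasi-fibrations are the $\J$-fibrations.

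\begin{theorem}\label{unstratified}
Let $\V$ be a site.
\begin{enumerate}[label=\roman*)]
\item For $1\le k\le\infty$, the $k$-categories form a category of fibrant objects, with the quasi-fibrations as fibrations. The trivial fibrations are the quasi-fibrations which are weak hypercovers; in a descent category, they are the hypercovers.
\item For $2\le k<\infty$, the quasi-fibrations and hypercovers of $k$-categories are the fibrations and trivial fibrations of a category of fibrant objects if and only if \Ax{2} holds. For $k=1$ and $\V$ subcanonical, the condition is \Ax{1}.
\item If \Ax{2} holds and $k<\infty$, the $k$-categories are exactly the $k$-truncated $\infty$-categories, and the two notions of quasi-fibration between them agree.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Use finite simplicial sets when $I=\J_3$, and degreewise finite ones when $I=\J$. Redefine an expansion to be a finite composite of pushouts of maps $h\bx j$, where $h$ is an inner horn or $v_\eps$, and $j$ is any inclusion. By associativity of $\bx$, the product of an expansion with an inclusion is an expansion.

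If $f$ is an $I$-fibration, then $\br{h\bx j}{f}$ is a cover. Indeed, passing to $(k+1)$-skeleta when $I=\J$, we may assume that $j$ is an inclusion of finite simplicial sets, and then that $j=b_p$. The claim now holds by definition if $h=v_\eps$, and by Lemma~\ref{horn}, with stratifications forgotten, if $h$ is an inner horn. The dimension bound in that lemma also shows that if $X$ is $k$-truncated, so is the simplicial space $X^T:m\mapsto X(T\times\D^m)$.

Put $PX=X^I$. Apart from the verification of conditions on thin simplices, the proofs of Lemmas~\ref{formal}, \ref{path} and~\ref{cancel} use only the properties of expansions just established. Thus the proof of Theorem~\ref{main} applies.

ii) We claim that Proposition~\ref{local} holds for $I$-fibrations between $I$-fibrant $k$-truncated simplicial spaces, for either choice of $I$. For $m>0$, the horn $\La^{m+1}_m$ is inner, and Lemma~\ref{homotopies} holds with the references to thinness omitted. For $m=0$, take $R_0=X(I)\times_{Y(I)}Y_0$, and let $r_0$ be evaluation at the two vertices. Constant maps lift the diagonal, and $\pi_1r_0$ is a pullback of $\br{v_0}{f}$. The morphism $r_0$ is a pullback of $\br{\{0,1\}\into I}{f}$, which is a finite composite of pullbacks of the $\mu_m$ with $m>0$. The proof of Proposition~\ref{local} now applies, and shows that the axioms are sufficient.

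Since $\J$ is built from either vertex by filling horns, $k$-groupoids are $k$-categories, and their fibrations are quasi-fibrations. Necessity therefore follows from Lemma~\ref{necessary}.

iii) We use the following results of Joyal \cite{Joyal,JoyalCRM}. There is a cartesian model structure on simplicial sets whose cofibrations are the inclusions and whose fibrant objects are the quasi-categories, and in which $\J$ is contractible. The fibrations between quasi-categories are the inner fibrations along which invertible edges lift to invertible edges. Every invertible edge of a quasi-category extends to $\J$. An inner fibration of quasi-categories has the lifting property for those horns $\La^m_0$, $m>1$, whose edge $01$ is invertible.

The edge $01$ is invertible in $\J_3$. Hence for $\ell\ge3$, the inclusion $\J_\ell\into\J_{\ell+1}$ lifts against all fibrations between quasi-categories, and so is a trivial cofibration. Thus $\J_\ell$ is contractible in this model structure for $\ell\ge3$.

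Let $f:X\to Y$ be an $I$-fibration between $I$-fibrant $k$-truncated simplicial spaces, and let $j:S\into T$ be a trivial cofibration of finite simplicial sets. By the proof of i),
\[
F:X^T\longrightarrow X^S\times_{Y^S}Y^T
\]
is again an $I$-fibration between $I$-fibrant $k$-truncated simplicial spaces. For every point $\xi$, the map $\xi(f)$ is a fibration of quasi-categories, so $\xi(F)$ is a trivial fibration. By Lemma~\ref{Deligne} and the proof of ii), $F$ is a hypercover. In particular, $F_0=\br{j}{f}$ is a cover.

When $I=\J$, take $j=(\{\eps\}\into\J_3)\bx b_m$, to see that $f$ is a $\J_3$-fibration. When $I=\J_3$, take $j$ to be $\{\eps\}\into\J_{k+2}$. Since $\J_{k+2}$ contains $\sk_{k+1}\J$, we see that $f$ is a quasi-fibration in the sense of \cite{BG}. The statement about objects is the case $Y=*$.
\end{proof}

We do not know whether \Ax{\infty} can replace (D) in part i) when $k=\infty$.

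\section{Categories without finite limits}\label{S:Lie}

Let $\V$ be a small category with finite products and a class of covers, containing the isomorphisms and closed under composition, whose pullbacks exist and are covers. Assume that \emph{pullbacks of weak covers exist}. This is automatic if (D) holds, as it does for finite-dimensional or Banach manifolds and surjective submersions \cite{MZ}.

Let $\widehat\V$ be the closure of $\V$ under finite limits in its category of presheaves. A morphism of $\widehat\V$ is \textbf{representable} if its pullback to each object of $\V$ is a morphism of $\V$, and a cover if all of these pullbacks are covers. This makes $\widehat\V$ a site. Following the treatment of groupoids by Henriques \cite{Henriques}, define a $(k,n)$-category in $\V$ to be a $(k,n)$-category $X$ in $\widehat\V$ such that all $X_m$ and $tX_m$ lie in $\V$.

An \textbf{incomplete} category of fibrant objects \cite{RZ} has finite products, path objects and pullbacks of trivial fibrations, but the pullback of a general fibration is only required to be a fibration when it exists. We understand pullbacks to be formed levelwise.

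\begin{theorem}
For $0\le n\le k\le\infty$, the $(k,n)$-categories in $\V$ form an incomplete category of fibrant objects. Its trivial fibrations are the hypercovers if $\V$ satisfies (D). For $2\le k<\infty$, they are the hypercovers if and only if $\V$ satisfies \Ax{2}.
\end{theorem}

\begin{proof}
We restrict the structure given by Theorem~\ref{main} for $\widehat\V$. The $(k,n)$-categories in $\V$ are closed under finite products. They are closed under path spaces, since $PX(T)\to X(T)$ is a cover for all $T$.

A weak cover in $\widehat\V$ between objects of $\V$ is a weak cover in $\V$, and hence is representable. Let $f:X\to Y$ be a trivial fibration of $(k,n)$-categories in $\V$. We show by induction that $M_m$ lies in $\V$, so that $\mu_m$ is representable: indeed, $M_m\to Y_m$ is a composite of pullbacks of the $\mu_\ell$ with $\ell<m$. It follows that $X_m\to Y_m$ is representable. The target of $\tau_m$ therefore lies in $\V$, and $tX_m\to tY_m$ is representable too. Thus pullbacks of $f$ exist, which proves the first statement.

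We have seen that $\mu_m$ and $\tau_m$ are weak covers in $\V$. Under (D), they are covers. The morphisms $r_m$ of Lemma~\ref{homotopies} are also weak covers in $\V$, and the proof of Proposition~\ref{local}~a) applies \Ax{2} only to $\mu_m$, $\tau_m$ and $r_m$. Hence \Ax{2} suffices when $k<\infty$. It is necessary when $k\ge2$, because the construction of Lemma~\ref{necessary} uses only pullbacks of weak covers.
\end{proof}

\section{Comparison of the axioms}

In this last section, we prove the third theorem of the introduction.

\begin{theorem}
We have (D) $\Rightarrow$ \Ax{\infty} $\Rightarrow$ \Ax{2} $\Rightarrow$ \Ax{1}. None of these implications can be reversed, and \Ax{1} may fail in a subcanonical site. The sites satisfying \Ax{\infty} are not the models of any first-order theory in the language of categories with a predicate for covers.
\end{theorem}

The middle implication is Lemma~\ref{necessary}, and the other two are immediate. The remaining assertions are proved by the first four examples below. We tacitly bound cardinalities to make our categories small.

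\begin{example}
In topological spaces, take as covers the maps $\bigsqcup U_i\to C$ associated with finite open covers. This site is subcanonical. The connected double covering $g:S^1\to S^1$ is a weak cover, and its projection $\pi_1:S^1\sqcup S^1\to S^1$ is a cover, but $g$ is not. Thus \Ax{1} fails.
\end{example}

\begin{example}
In topological spaces, take as covers the surjections which, locally on the source, are projections $U\times\R^d\to U$ onto open subsets of the target. A weak cover has a section near each point of its target, and over the domain of such a section it is a pullback of $\pi_1$. Hence \Ax{1} holds. Bing \cite{Bing} found a space $B$ which is not a manifold, but for which $B\times\R\cong\R^4$. The maps $B\times\R\to B\to*$ show, by Lemma~\ref{kernel}~iii), that \Ax{2} fails.
\end{example}

We will use some standard properties of the Dold--Kan correspondence. Let $Y$ be a simplicial object in an abelian category, with normalized complex $N$. The morphism $Y_m\to Y(\La^m_i)$ is an epimorphism with kernel isomorphic to $N_m$. The morphism $Y_m\to Y(\p\D^m)$ has as kernel the $m$-cycles of $N$, and as cokernel $H_{m-1}(N)$. Fix a field $\K$.

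\begin{example}
In schemes of finite type over $\K$, take as covers the smooth surjections $g$ whose relative canonical bundle $\omega_g$ is trivial. A weak cover $g$ is a smooth surjection, since smoothness is local on the source in the smooth topology. If $r$ is a kernel cover of $g$, then
\[
\omega_{\pi_1r}\cong\omega_r\otimes r^*\pi_2^*\omega_g .
\]
Pulling back along a lift of the diagonal, we see that $\omega_g$ is trivial. Hence \Ax{2} holds.

Let $C=\mathbb{P}^1$ and $L=\mathcal{O}(1)$. Let $Y\to C$ be the total space of the simplicial vector bundle associated with the exact complex
\[
\cdots\longrightarrow L\oplus L^{-1}\longrightarrow L\oplus L^{-1}\longrightarrow L\longrightarrow0 ,
\]
where $L$ is in degree $0$ and the differentials are alternately the projections onto $L$ and $L^{-1}$. Since $L\oplus L^{-1}$ has trivial determinant, $Y$ is an $\infty$-groupoid. The morphisms $\mu_m$ of $Y\to C$ are surjections of vector bundles with kernel $L^{\pm1}$.

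Let $U$ be the \v{C}ech nerve of the standard cover $\mathbb{A}^1\sqcup\mathbb{A}^1\to C$, and let $X=Y\times_CU$. Then $U\to C$ is a hypercover, and hence so is $X\to Y$. Since $L$ is trivial on each $U_m$, the morphism $X\to U$ is a hypercover, and hence so is $X\to C$. But the relative canonical bundle of $Y_0\to C$ restricts to $L^{-1}$ on the zero section. Thus \Ax{\infty} fails.
\end{example}

\begin{example}
Let $\CA$ be the abelian category of bounded cochain complexes of finite-dimensional vector spaces concentrated in degrees $\le0$, and let $\V=\CA\times\{0<1\}$. Declare a morphism $(B,\eps)\to(C,\eps')$ to be a cover if $B\to C$ is onto and, when $\eps=1$, has acyclic kernel. This is a site. If $E$ is not acyclic, the morphisms $(E,0)\to(E,1)\to(0,1)$ show that (D) fails.

We check \Ax{\infty}. Let $X\to Y\to C$ be as in that axiom. Project to $\CA$, which is a descent category with epimorphisms as covers. By Lemma~\ref{cancel}~i), $Y\to C$ becomes a hypercover there, so the augmented normalized complex
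\[
\cdots\longrightarrow N_2\longrightarrow N_1\longrightarrow Y_0\longrightarrow C\longrightarrow0
\]
is exact. If the second coordinate of $Y_0$ is $0$, we are done. Otherwise it is $1$ for every $Y_m$, and $N_m$ is acyclic for $m>0$, because $Y$ is an $\infty$-groupoid. Let $E_0$ be the kernel of $Y_0\to C$, and let $E_m\subset N_m$ be the cycles for $m>0$. The exact sequences $0\to E_m\to N_m\to E_{m-1}\to0$ give
\[
H^i(E_0)\cong H^{i+m}(E_m) .
\]
The right side vanishes for $m>-i$. Hence $E_0$ is acyclic, and $Y_0\to C$ is a cover.

It remains to show that \Ax{\infty} fails in some site with the same first-order theory as $\V$. Adjoin constants for spaces $X_m$, $Y_m$ and $C$, and for the structure morphisms of a diagram $X\to Y\to C$. The statement that these form a counterexample to \Ax{\infty} is a countable set $\Sigma$ of first-order sentences, each involving finitely many simplicial degrees. By the compactness theorem, it is enough to satisfy each finite subset of $\Sigma$ in $\V$.

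Fix $d>0$. Let $N_0\in\CA$ be $\K$, placed in degree $-d$. For $1\le m\le d$, let $N_m$ be the acyclic complex $\K\to\K$ in degrees $m-1-d$ and $m-d$, and let $N_m\to N_{m-1}$ be the identity in degree $m-1-d$. Put $N_m=0$ for $m>d$. Then $N$ is a chain complex in $\CA$ with $H_m(N)=0$ for $m<d$. Let $\Gamma$ be the associated simplicial object, and put
\[
X=(\Gamma,0) , \qquad Y=(\Gamma,1) , \qquad C=(0,1) .
\]
Then $X$ and $Y$ are $\infty$-groupoids, $X\to Y$ is a hypercover, the morphisms $\mu_m$ of $X\to C$ are covers for $m\le d$, and $Y_0\to C$ is not a cover. For large $d$, this satisfies any given finite subset of $\Sigma$.
\end{example}

Our last example shows that Theorem~\ref{points} does not extend to $k=\infty$.

\begin{example}
Finite-dimensional vector spaces form a descent category, with the surjections having even-dimensional kernel as covers. An exact complex $\cdots\to\K^2\to\K^2\to\K\to0$ defines an $\infty$-groupoid $Y$. The morphisms $\mu_m$ of the fibration $Y\to0$ are split surjections, so $Y\to0$ is a weak equivalence at every point. It is not a weak equivalence, since $Y_0=\K\to0$ is not a cover.
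\end{example}

\end{document}
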